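\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Cx}{\C^{\times}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Non-Stein threefolds]{On non-Stein threefolds with vanishing Hodge cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

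\begin{abstract}
We determine which $(\Cx)^d$-bundles with monomial transition maps
over an open Riemann surface or a smooth affine variety are Stein.
From this we obtain smooth algebraic threefolds with vanishing Hodge cohomology
that are not Stein, answering a question of Jing Zhang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, a \emph{variety} is a smooth irreducible algebraic variety over $\C$.
Its coherent cohomology is the algebraic one, unless we say otherwise.
The condition below goes back to Serre~\cite{Serre},
who asked whether its analytic counterpart characterizes Stein manifolds.
It was considered for varieties by Peternell~\cite{Peternell}.

\begin{definition}
A variety $Y$ has \emph{vanishing Hodge cohomology} if
$H^i(Y,\Omega^j_Y)=0$ for all $i>0$ and $j\ge 0$.
\end{definition}

Such a variety need not be affine.
The standard example is the \emph{Serre surface} of an elliptic curve $E$,
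that is, the non-trivial $\mathbb{G}_a$-torsor over $E$.
It has no non-constant regular function,
and yet it is biholomorphic to $(\Cx)^2$
(see~\cite[Chapter VI]{Hartshorne}).
Mohan Kumar~\cite{Kumar} proved that a surface with vanishing Hodge cohomology
is affine, or a Serre surface,
or the complement of an anticanonical divisor
of type $\widetilde{D}_8$ or $\widetilde{E}_8$ in a rational surface.
Zhang~\cite{Zhang1, Zhang2} showed that
a threefold with vanishing Hodge cohomology and a non-constant regular function
is fibered over an affine curve, with general fiber one of these surfaces.
In the other direction, she proved in~\cite[Theorem~1.3]{Zhang2}
that a family of Serre surfaces over an affine curve
(see Definition~\ref{def:family})
has vanishing Hodge cohomology.
In the Question that follows Theorem~1.6 of~\cite{Zhang2},
she asked whether these threefolds are Stein.

\medskip
Analytically, these threefolds are bundles of the following kind.

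\begin{definition}
A \emph{torus bundle} over a connected complex manifold $S$
is a holomorphic fiber bundle $\pi:Y\to S$ with fiber $(\Cx)^d$
whose transition maps have the form
$$
(s,z)\;\longmapsto\;\bigl(s,\;c_1(s)\,z^{A_1},\dots,c_d(s)\,z^{A_d}\bigr).
$$
Here the $c_i$ are holomorphic functions without zeros,
and $A_1,\dots,A_d$ are the rows of a matrix in $\GL_d(\Z)$.
\end{definition}

Thus Zhang's question is a case of another problem from~\cite{Serre},
namely whether a bundle with Stein base and Stein fiber is Stein.
This is true for fibers of dimension one (Mok~\cite{Mok}).
Counterexamples with fiber $\C^2$ were found by Skoda~\cite{Skoda}
and Demailly~\cite{Demailly},
and one with a bounded Reinhardt fiber and monomial monodromy
by C{\oe}ur\'e and Loeb~\cite{CL}; see also~\cite{OZ}.
The work closest to ours is that of Zaffran~\cite{Zaffran}.
He proved that the flat torus bundle with monodromy $M$
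over the annulus $\{1<|w|<e^m\}$ is Stein if and only if
\begin{equation}\label{eq:Zaffran}
m\log r(M)\;\le\; 2\pi^2,
\end{equation}
where $r(M)$ is the larger of the spectral radii of $M$ and $M^{-1}$.

This result does not decide Zhang's question.
For the universal elliptic curve over a modular curve,
the annular covering attached to any hyperbolic element $M$
has $m\log r(M)=\pi^2$.
Hence the bundle is Stein over each of these coverings,
and the monodromy group has to be used as a whole.

\medskip
We attach to a local system $V$ on an open Riemann surface
a subspace $V^H$, defined by a growth condition of Hardy type.
This subspace decides whether a torus bundle is Stein,
and it can be computed when the base is an algebraic curve.

To state the outcome, we need two terms.
The \emph{monodromy group} of a torus bundle $\pi:Y\to S$
is the monodromy group of the local system $R^1\pi_*\Z$.
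A linear group is \emph{virtually unipotent}
if it has a subgroup of finite index all of whose elements are unipotent.

\begin{theorem}\label{thm:A}
A torus bundle over an affine variety is Stein
if and only if its monodromy group is virtually unipotent.
\end{theorem}

The answer to Zhang's question is as follows.

\begin{theorem}\label{thm:B}
{\rm (i)} A family of Serre surfaces over an affine curve is Stein
if and only if the $j$-invariant of the underlying elliptic curves is constant.
If it is not constant, then every holomorphic function on the threefold
is constant on the fibers.

{\rm (ii)} For every $n\ge 3$, there is a quasi-projective variety of dimension $n$,
defined over $\Q$, that has vanishing Hodge cohomology and is not Stein.
\end{theorem}

The paper is organized as follows.
In~\S\ref{sec:H}, we define $V^H$ and characterize
the Stein torus bundles over an arbitrary open Riemann surface
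(Theorem~\ref{thm:main}).
In~\S\ref{sec:affine}, we prove a Liouville theorem for harmonic norms
and deduce Theorem~\ref{thm:A}.
In~\S\ref{sec:examples}, we apply it to universal vector extensions
of abelian schemes, which gives part~(ii) of Theorem~\ref{thm:B}.
Part~(i) is proved in~\S\ref{sec:Serre}.

\medskip
Our threefolds are also counterexamples to Serre's problem on fiber bundles
in which the projection is a smooth morphism of algebraic varieties.
Two related questions are not treated here.
One is the analytic form of Serre's question on Hodge cohomology
(see Remark~\ref{rem:analytic}).
The other is the part of Zhang's question that concerns
families of Mohan Kumar's rational surfaces.

\section{The subspace $V^H$}\label{sec:H}
We begin with conventions.

\medskip
In this section, $S$ is a connected open Riemann surface,
$q:\St\to S$ is its universal covering,
and $G$ is the group of deck transformations.
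We fix a conformal metric on $S$, with gradient $\nabla$ and Laplacian $\Delta$.
Since $S$ is Stein, we can fix a smooth exhaustion function $\rho$ with $\Delta\rho>0$.
We put
$$
S_t:=\{\rho<t\}\quad\textrm{and}\quad \St_t:=q^{-1}(S_t)\qquad (t\in\R).
$$
A superharmonic function may take the value $+\infty$,
but not identically on a connected component.
If a continuous subharmonic function has a superharmonic majorant,
then it has a \emph{least harmonic majorant}.
This is the increasing limit of the solutions of the Dirichlet problem
on an exhaustion by regular subdomains.

We identify a local system on $S$ with the $G$-module of its sections over $\St$.
Let $W$ be a real local system of finite rank.
A \emph{norm} on $W$ is a continuous function $N:\St\times W\to\R$
such that each $N(x,\cdot)$ is a norm on the vector space $W$, and
$$
N(\gamma x,\gamma v)=N(x,v)\qquad(\gamma\in G).
$$
A \emph{norm over $S_t$} is defined in the same way on $\St_t\times W$.
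We call $N$ \emph{harmonic} (resp.~\emph{subharmonic})
if $N(\cdot,v)$ is harmonic (resp.~subharmonic) for every $v\in W$.
The ratio of two norms on $W$ is bounded over each $S_t$,
because $S_t$ is relatively compact.
We write $|v|$ for a fixed Euclidean length on the vector space $W$.

\begin{lemma}\label{lem:sub}
Every real local system $W$ of finite rank on $S$ has a subharmonic norm.
\end{lemma}

\begin{proof}
The holomorphic vector bundle $W\otimes_{\R}\OOO_S$ is trivial
\cite[Theorem~30.4]{Forster}.
In a trivialization, each $v\in W$ becomes a holomorphic map $\St\to\C^r$.
Its Euclidean length is subharmonic.
\end{proof}

\begin{definition}
Let $\|v\|_x$ be a norm on $W$.
We denote by $W^H$ the set of all $v\in W$ such that, for every $t$,
the function $x\mapsto\|v\|_x$ has a superharmonic majorant on $\St_t$.
\end{definition}

The set $W^H$ is independent of the norm.
It is $G$-invariant, and it is a linear subspace by the triangle inequality.
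Using restricted norms and quotient norms, we see that
\begin{equation}\label{eq:subquot}
U^H=U\quad\textrm{for every subquotient $U$ of the $G$-module $W^H$.}
\end{equation}

\begin{lemma}\label{lem:harm}
If $W^H=W$, then $W$ has a harmonic norm over each $S_t$.
\end{lemma}

\begin{proof}
Take a subharmonic norm $\|v\|_x$,
and let $N(\cdot,v)$ be the least harmonic majorant of $x\mapsto\|v\|_x$ on $\St_t$.
By uniqueness, we have
$N(\gamma x,\gamma v)=N(x,v)$, and $N(x,av)=|a|N(x,v)$ for $a\in\R$.
The function $N(\cdot,v)+N(\cdot,w)$ is a harmonic majorant of $\|v+w\|_x$,
so the triangle inequality holds.
Moreover $N(x,v)\ge\|v\|_x>0$ for $v\ne0$.
By expanding $v$ in a basis, we see that $N$ is Lipschitz in $v$,
locally uniformly in $x$.
Hence $N$ is continuous.
\end{proof}

Now let $\pi:Y\to S$ be a torus bundle. We put
$$
\Lambda:=R^1\pi_*\Z,\qquad V:=\Lambda\otimes\R,\qquad T:=\Hom(\Lambda,\Cx).
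$$
In a local trivialization, $\Lambda$ is the lattice of exponents of monomials.
The value of $z\in T$ at $n\in\Lambda$ is written $z^n$.

\begin{lemma}\label{lem:flat}
The bundle $Y$ is isomorphic to $(\St\times T)/G$.
\end{lemma}

\begin{proof}
The sheaf of holomorphic sections of $Y$ is a torsor under
$\Lambda^\vee\otimes\OOO_S^\times$, where $\OOO_S$ is the analytic structure sheaf.
We have $H^1(S,\Lambda^\vee\otimes\OOO_S)=0$ because $S$ is Stein,
and $H^2(S,\Lambda^\vee)=0$ because $S$ is homotopy equivalent to a graph.
By the exponential sequence, the torsor is trivial.
\end{proof}

A holomorphic function $f$ on $Y$ therefore has a Laurent expansion
\begin{equation}\label{eq:Laurent}
f(x,z)=\sum_{n\in\Lambda}a_n(x)\,z^n,
\end{equation}
where the $a_n$ are holomorphic functions on $\St$.
We can now state the basic criterion.

\begin{theorem}\label{thm:main}
Let $Y$ be a torus bundle over a connected open Riemann surface $S$.

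{\rm (1)} For every holomorphic function $f$ on $Y$,
the coefficient $a_n$ in~\eqref{eq:Laurent} is identically zero unless $n\in V^H$.

{\rm (2)} The manifold $Y$ is Stein if and only if $V^H=V$.
\end{theorem}

\begin{proof}
(1) Fix a norm $\|v\|_x$ on $V$ and a number $t$.
For $z\in T$, let $\xi_z$ be the linear form on $V$ with $\xi_z(n)=\log|z^n|$.
Consider the points $(x,z)\in\St_t\times T$ such that
$|\xi_z(v)|\le\|v\|_x$ for all $v\in V$.
Their image in $Y$ is relatively compact,
so $|f|$ is bounded on them by a constant $C>0$.

Let $x\in\St_t$ and $n\in\Lambda$.
There is a linear form $\xi$ on $V$ such that
$\xi(n)=\|n\|_x$ and $|\xi(v)|\le\|v\|_x$ for all $v$.
Cauchy's inequality on the compact torus $\{z\mid\xi_z=\xi\}$ gives
$|a_n(x)|\,e^{\|n\|_x}\le C$, that is,
$$
\|n\|_x\;\le\;\log C-\log|a_n(x)|\qquad(x\in\St_t).
$$
If $a_n$ is not identically zero on $\St$,
then the right-hand side is superharmonic.
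Since $t$ is arbitrary, we obtain $n\in V^H$.

\medskip
(2) Suppose that $V^H\ne V$.
By~(1), every holomorphic function on $Y$ is constant on the cosets of the subtorus
$\{z\mid z^n=1\ \textrm{for all}\ n\in\Lambda\cap V^H\}$,
which has positive dimension.
Hence $Y$ is not Stein.

Suppose that $V^H=V$.
We first show that $Y_t:=\pi^{-1}(S_t)$ is Stein.
By Lemma~\ref{lem:harm}, there is a harmonic norm $N$ on $V$ over $S_{t+1}$.
The closure $K$ of $S_t$ is a compact subset of $S_{t+1}$.
The gradient estimate for positive harmonic functions on a disk
therefore gives a constant $c$ such that
$$
|\nabla\log N(\cdot,v)|\le c\quad\textrm{on $q^{-1}(K)$, for all $v\ne0$}.
$$
Choose $B>4c^2/\min_K\Delta\rho$, and put $\psi:=A-e^{B\rho}$,
where the constant $A$ is so large that $\psi\ge1$ on $K$.
On $K$ we have
$$
\Delta\psi+4c|\nabla\psi|
=-Be^{B\rho}\bigl(\Delta\rho+B|\nabla\rho|^2-4c|\nabla\rho|\bigr)<0.
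$$
For $1<p\le2$ and $n\in\Lambda\setminus\{0\}$,
we put $g_n:=(\psi\circ q)\,N(\cdot,n)^p$.
Since $N=N(\cdot,n)$ is harmonic, we have
\begin{align*}
\Delta g_n
&=N^p\bigl(\Delta\psi+2p\,\nabla\psi\cdot\nabla\log N+p(p-1)\,\psi\,|\nabla\log N|^2\bigr)\\
&\le N^p\bigl(\Delta\psi+4c|\nabla\psi|+2(p-1)c^2\psi\bigr).
\end{align*}
We fix $p>1$ so close to $1$ that the last factor is negative on $K$.
Then every $g_n$ is superharmonic on $\St_t$.

Consider the series
$$
\Psi(x,z):=\sum_{n\ne0}e^{\varphi_n(x,z)},
\qquad\textrm{where}\quad \varphi_n(x,z):=\log|z^n|^2-g_n(x).
$$
On a compact subset of $\St_t\times T$,
we have $g_n\ge\varepsilon|n|^p$ for some $\varepsilon>0$,
and $\log|z^n|=O(|n|)$.
Each derivative of $\varphi_n$ is $O(|n|^p)$ there,
by the interior estimates for harmonic functions.
Since $p>1$, the series converges with all its derivatives.
Its sum is $G$-invariant, and each $\varphi_n$ is plurisubharmonic.
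Thus $\Psi$ is a smooth plurisubharmonic function on $Y_t$.

Let $e_1,\dots,e_d$ be a basis of $\Lambda$.
The terms with $n=\pm e_i$ show that the map $(\pi,\Psi):Y_t\to S_t\times\R$ is proper.
The Levi form of $e^{\varphi_n}$ is at least $e^{\varphi_n}|\partial\varphi_n|^2$,
and the forms $\partial\varphi_{e_i}$ restrict to a basis of the cotangent space
of each fiber of $\pi$.
Hence the Levi form of $\Psi$ is positive on non-zero vertical vectors.
It follows that
$$
\Psi+\frac{1}{t-\rho\circ\pi}
$$
is a strictly plurisubharmonic exhaustion function on $Y_t$.
By Grauert's theorem~\cite[Theorem~5.2.10]{Hormander}, the manifold $Y_t$ is Stein.

Finally, $Y_t$ is a sublevel set of the plurisubharmonic function $\rho\circ\pi$
on the Stein manifold $Y_{t+1}$, and hence it is Runge in $Y_{t+1}$.
The union of an increasing sequence of Stein open sets,
each of which is Runge in the next, is Stein~\cite{Stein}.
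Therefore $Y$ is Stein.
\end{proof}

\begin{remark}
Let $S=\{|\operatorname{Im}u|<b\}/\Z$, which is an annulus with $m=4\pi b$.
On a narrower strip $|\operatorname{Im}u|<b'$,
the harmonic function $\operatorname{Re}\cosh(au)$ is comparable with
$e^{a|\operatorname{Re}u|}$ for $0<a<\pi/(2b')$.
On the other hand, every positive harmonic function on this strip is
$O(e^{\pi|u|/(2b')})$ along the real axis.
Hence $V^H=V$ if and only if $\log r(M)\le\pi/(2b)$,
and we recover Zaffran's criterion~\eqref{eq:Zaffran}.
\end{remark}

\section{Torus bundles over affine varieties}\label{sec:affine}
An open Riemann surface $S$ is \emph{parabolic} if, for every compact subset $K$,
there are smooth functions $\chi$ with compact support, equal to $1$ on $K$,
for which $\int_S|\nabla\chi|^2$ is arbitrarily small.
Logarithmic cut-off functions at the punctures show that
every affine curve is parabolic.

The next two statements play the role that
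Furstenberg's theorem~\cite{Furstenberg} on exponential growth
plays for products of random matrices.
Their proofs use no probability.

\begin{lemma}\label{lem:Liouville}
Let $S$ be parabolic, and let $N$ be a harmonic norm
on a real local system $W$ of rank $r>0$ on $S$.
Then $N(x,v)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Let $d\sigma$ be the Euclidean measure on the sphere $\Sigma:=\{v\in W\mid |v|=1\}$,
and put
$$
\phi(x):=\log\int_\Sigma N(x,v)^{-r}\,d\sigma(v)\qquad(x\in\St).
$$
The integral is $r$ times the volume of the ball $\{v\mid N(x,v)\le1\}$.
Hence we have
$$
\phi(\gamma x)=\phi(x)+\log|\det(\gamma\,|\,W)|\qquad(\gamma\in G).
$$
In particular, $\nabla\phi$ and $\Delta\phi$ descend to $S$.

Let $d\mu_x$ be the probability measure $e^{-\phi(x)}N(x,v)^{-r}d\sigma(v)$ on $\Sigma$.
We put
$$
u_v:=\log N(\cdot,v)\qquad\textrm{and}\qquad
I(x):=\int_\Sigma|\nabla u_v(x)|^2\,d\mu_x(v).
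$$
Since $N(\cdot,v)$ is harmonic, we have
$\Delta (N^{-r})=r(r+1)N^{-r}|\nabla u_v|^2$.
Differentiation under the integral sign gives
$$
\nabla\phi=-r\int_\Sigma\nabla u_v\,d\mu_x
\qquad\textrm{and}\qquad
\Delta\phi=r(r+1)I-|\nabla\phi|^2.
$$
The first formula implies $|\nabla\phi|^2\le r^2I$.
Therefore we have
\begin{equation}\label{eq:Riccati}
\Delta\phi\;\ge\; rI\;\ge\;\frac1r\,|\nabla\phi|^2.
\end{equation}
For a smooth function $\chi$ on $S$ with compact support, we obtain
\begin{align*}
\frac1r\int_S\chi^2|\nabla\phi|^2
\;\le\;\int_S\chi^2\Delta\phi
&=-2\int_S\chi\,\nabla\chi\cdot\nabla\phi\\
&\le 2\Bigl(\int_S|\nabla\chi|^2\Bigr)^{1/2}\Bigl(\int_S\chi^2|\nabla\phi|^2\Bigr)^{1/2}.
\end{align*}
Thus $\int_S\chi^2|\nabla\phi|^2\le4r^2\int_S|\nabla\chi|^2$.
As $S$ is parabolic, it follows that $\nabla\phi=0$.
Then~\eqref{eq:Riccati} gives $I=0$, and hence $\nabla u_v=0$ for every $v\in\Sigma$.
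\end{proof}

\begin{proposition}\label{prop:bounded}
Let $S$ be parabolic, and let $W$ be an irreducible real local system on $S$
with $W^H=W$.
Then the image of $G$ in $\GL(W)$ is bounded.
\end{proposition}

\begin{proof}
Fix $x_0\in\St$.
For each large integer $j$,
Lemma~\ref{lem:harm} gives a harmonic norm $N_j$ over $S_j$.
We multiply it by a constant so that
$$
\max_{|v|=1}N_j(x_0,v)=1.
$$
The open sets $\St_j$ exhaust $\St$.
By Harnack's inequality, each compact subset of $\St$ has a constant $C$ such that
$N_j(x,v)\le C|v|$ holds on it for all large $j$.
We then also have $|N_j(x,v)-N_j(x,w)|\le C|v-w|$.
Hence a subsequence converges locally uniformly on $\St\times W$
to a $G$-invariant continuous function $N$.
Each $N(x,\cdot)$ is a seminorm,
each $N(\cdot,v)$ is harmonic and non-negative,
and $N(x_0,\cdot)$ is not zero.

By the minimum principle, the subspace $\{v\mid N(x,v)=0\}$ is independent of $x$.
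It is therefore $G$-invariant.
It is not equal to $W$, and hence it is zero.
Thus $N$ is a harmonic norm on $W$.
By Lemma~\ref{lem:Liouville}, we have
$$
N(x_0,\gamma v)=N(\gamma x_0,\gamma v)=N(x_0,v)\qquad(\gamma\in G),
$$
so that $G$ preserves a norm on the vector space $W$.
\end{proof}

Let $\pi:Y\to S$ be a torus bundle over an arbitrary connected complex manifold,
and let $\Lambda$ be $R^1\pi_*\Z$, regarded as a lattice with an action of $\pi_1(S)$.
A primitive invariant sublattice $\Lambda'\subset\Lambda$
determines a torus bundle $Y(\Lambda')\to S$
and a holomorphic fiber bundle $Y\to Y(\Lambda')$.
Locally, we extend a basis of $\Lambda'$ to a basis of $\Lambda$,
and keep only the monomial coordinates that belong to $\Lambda'$.

If $\pi_1(S)$ acts virtually unipotently on two invariant subspaces of $\Lambda\otimes\Q$,
then it does so on their sum.
Hence there is a largest subspace with this property.
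We denote its intersection with $\Lambda$ by $\Lambda^u$, and put
$$
Y^u:=Y(\Lambda^u).
$$

\begin{theorem}\label{thm:reduction}
Let $Y$ be a torus bundle over $S$,
where $S$ is a parabolic open Riemann surface or an affine variety.
Then $Y^u$ is Stein,
and every holomorphic function on $Y$ is the pull-back
of a holomorphic function on $Y^u$.
\end{theorem}

\begin{proof}
We first show that $Y^u$ is Stein.
A complex manifold is Stein if it has a finite unramified covering that is Stein.
After replacing $S$ by a finite covering,
we may therefore assume that $\pi_1(S)$ acts on $\Lambda^u$ by unipotent matrices.
By Kolchin's theorem, there is a flag of primitive invariant sublattices
$$
0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_k=\Lambda^u
$$
whose successive quotients are trivial modules of rank one.
Then $Y(\Lambda_i)\to Y(\Lambda_{i-1})$ is a principal $\Cx$-bundle,
and $Y(\Lambda_0)=S$ is Stein.
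A principal $\Cx$-bundle over a Stein manifold is Stein,
since it is a closed submanifold of the vector bundle $L\oplus L^{-1}$,
where $L$ is the associated line bundle.
Hence $Y^u$ is Stein.

It remains to show that a holomorphic function $f$ on $Y$
is constant on the fibers of $Y\to Y^u$.

Suppose that $S$ is a parabolic Riemann surface.
By Theorem~\ref{thm:main}\,(1), it is enough to prove that
$\Lambda':=\Lambda\cap V^H$ is contained in $\Lambda^u$.
Let $U$ be a composition factor of the $G$-module $\Lambda'\otimes\Q$.
Since $U$ is irreducible over $\Q$,
the module $U\otimes\R$ is a direct sum of irreducible real modules,
each of which is a subquotient of $V^H$.
By~\eqref{eq:subquot} and Proposition~\ref{prop:bounded},
the image of $G$ in $\GL(U\otimes\R)$ is bounded.
This image preserves a lattice, and hence it is finite.
The elements of $G$ that act trivially on all the composition factors
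thus form a subgroup of finite index,
which acts unipotently on $\Lambda'$.
Therefore $\Lambda'\subset\Lambda^u$.

Suppose next that $S\subset\A^N$ is an affine variety of dimension $n\ge2$.
Let $\Omega\subset S$ be the set of points over which
$f$ is non-constant on some fiber of $Y\to Y^u$.
This set is open in the classical topology.
Assume that it is not empty.
We use the theorem of Bertini and Lefschetz in the form of~\cite[Theorem~1.1]{FL}:
for $L$ in a dense Zariski open set of affine subspaces of codimension $n-1$,
the intersection $C:=S\cap L$ is a smooth connected curve,
and $\pi_1(C)\to\pi_1(S)$ is surjective.
The set of all $L$ that meet $\Omega$ has non-empty interior,
so we can choose $L$ as above with $C\cap\Omega\ne\emptyset$.
The restriction of $Y$ to $C$ has the same monodromy group as $Y$,
and hence the same sublattice $\Lambda^u$.
This contradicts the case already proved.
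\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The monodromy group is virtually unipotent if and only if $\Lambda^u=\Lambda$.
In that case $Y=Y^u$ is Stein.
Otherwise the fibers of $Y\to Y^u$ have positive dimension,
and the holomorphic functions on $Y$ do not separate points.
\end{proof}

\section{Examples of non-Stein varieties}\label{sec:examples}
Let $p:A\to S$ be a polarized abelian scheme over an affine variety $S$,
and put $H:=R^1p_*\OOO_A$.
We call $A$ \emph{isotrivial} if its map to the moduli space
of polarized abelian varieties is constant.
Let
$$
\pi:A^\natural\to S
$$
be the universal vector extension of $A$.
We use two standard facts about this smooth commutative group scheme
(see Mazur and Messing~\cite[Chapter~I]{MM} and Deligne~\cite[\S10.1]{Deligne3}).
\begin{itemize}
\item[(a)] The projection $\nu:A^\natural\to A$ is a torsor
under the vector bundle $p^*H^\vee$.
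Its class in $H^1(A,p^*H^\vee)=H^0(S,H\otimes H^\vee)$ is the identity of $H$,
up to sign.
\item[(b)] The kernel of the exponential map of $A^\natural$
is the local system $H_1(A_s,\Z)$,
and the induced map $H_1(A_s,\Z)\otimes\C\to\operatorname{Lie}A^\natural_s$
is an isomorphism for every $s\in S$.
\end{itemize}
By~(a), the morphism $\nu$ is affine, and hence $A^\natural$ is quasi-projective.
By~(b), the complex manifold $A^\natural$ is the torus bundle
with fibers $H_1(A_s,\C)/H_1(A_s,\Z)$, and we have $\Lambda=R^1p_*\Z$.

The first assertion of the next lemma is known
(see Laumon~\cite{Laumon} and Coleman~\cite{Coleman}).
We recall its short proof.

\begin{lemma}\label{lem:vanish}
We have $\pi_*\OOO_{A^\natural}=\OOO_S$ and $R^i\pi_*\OOO_{A^\natural}=0$ for $i>0$.
The variety $A^\natural$ has vanishing Hodge cohomology.
\end{lemma}

\begin{proof}
The sheaf $\nu_*\OOO_{A^\natural}$ is the union of the subsheaves $F_k$
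of functions of degree at most $k$ on the fibers of $\nu$.
We have $F_k=\Sym^kF_1$ and $F_k/F_{k-1}=p^*\Sym^kH$.
Hence
$$
R^ip_*(F_k/F_{k-1})=\Sym^kH\otimes\textstyle\bigwedge^iH.
$$
By~(a), the connecting homomorphisms
$$
\Sym^kH\otimes\textstyle\bigwedge^iH\;\longrightarrow\;\Sym^{k-1}H\otimes\bigwedge^{i+1}H
$$
are, up to sign, the differentials of the de Rham complex
of the $\OOO_S$-algebra $\Sym H$.
In characteristic zero, this complex is exact except at $k=i=0$.
The spectral sequence of the filtration now gives the first assertion.

Since $S$ is affine, the projection formula yields
$H^i(A^\natural,\pi^*\mathcal{E})=0$ for $i>0$
and every vector bundle $\mathcal{E}$ on $S$.
The relative cotangent bundle of a smooth group scheme
is pulled back from the base.
Hence each $\Omega^j_{A^\natural}$ has a finite filtration
with quotients of the form $\pi^*\mathcal{E}$,
and the second assertion follows.
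\end{proof}

\begin{proposition}\label{prop:abelian}
The variety $A^\natural$ is Stein if and only if $A$ is isotrivial.
If no non-zero class in $H^1(A_s,\Z)$ has a finite monodromy orbit,
then every holomorphic function on $A^\natural$ comes from $S$.
\end{proposition}

\begin{proof}
The monodromy representation on $H^1(A_s,\Q)$ is semisimple
\cite[Th\'eor\`eme~4.2.6]{Deligne2},
and it remains so on every subgroup of finite index.
A semisimple representation by unipotent matrices is trivial.
Hence $\Lambda^u$ is the set of classes with finite orbit,
and the second assertion follows from Theorem~\ref{thm:reduction}.

By Theorem~\ref{thm:A}, it also follows that $A^\natural$ is Stein
if and only if the monodromy group is finite.
Suppose that it is finite.
Then the period map to the Siegel space is single-valued
on a finite \'etale covering of $S$.
The Siegel space is isomorphic to a bounded domain,
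and bounded holomorphic functions on a variety are constant.
Thus $A$ is isotrivial.
Conversely, if $A$ is isotrivial, then the monodromy group
fixes a point of the Siegel space, and hence it is finite.
\end{proof}

\begin{example}\label{ex:Legendre}
Let $E\to S:=\A^1\setminus\{0,1\}$ be the Legendre family
$$
y^2=x(x-1)(x-\lambda).
$$
Let $U_1$ and $U_2$ be the complements in $E$ of the section at infinity
and of the section $(0,0)$, respectively.
We define $Y$ by gluing $U_1\times\A^1$ and $U_2\times\A^1$
over $U_1\cap U_2$ by the rule
$$
u_2=u_1+\frac{y}{x},
$$
where $u_1$ and $u_2$ are the coordinates on the two copies of $\A^1$.
This threefold is defined over $\Q$.
On each fiber, the form $(y/x)\cdot dx/y=dx/x$ has residue $-2$ at infinity.
By Serre duality, the cocycle $y/x$ generates $H^1(E_\lambda,\OOO)$ for every $\lambda$.
Hence $Y\cong E^\natural$ by~(a),
and $Y$ has vanishing Hodge cohomology by Lemma~\ref{lem:vanish}.
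Up to signs, the monodromy group is generated by
$$
\begin{bmatrix}1&2\\0&1\end{bmatrix}
\quad\textrm{and}\quad
\begin{bmatrix}1&0\\2&1\end{bmatrix},
$$
so no non-zero vector has a finite orbit.
By Proposition~\ref{prop:abelian},
every holomorphic function on $Y$ is a function of $\lambda$ alone.
In particular, $Y$ is not Stein.
\end{example}

\begin{example}
For $n\ge3$, the product $Y\times\A^{n-3}$ is the universal vector extension
of the pull-back of the Legendre family to $S\times\A^{n-3}$.
It has vanishing Hodge cohomology by Lemma~\ref{lem:vanish},
and it is not Stein by Proposition~\ref{prop:abelian}.
This proves Theorem~\ref{thm:B}\,(ii).
\end{example}

\begin{remark}\label{rem:analytic}
The \emph{analytic} cohomology group $H^1(Y,\OOO_Y^{\rm an})$
of the threefold in Example~\ref{ex:Legendre} is not zero.
Otherwise every holomorphic function on a fiber
$\{\lambda=\lambda_0\}\cong(\Cx)^2$ would extend to $Y$.
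Thus $Y$ is not a counterexample to Serre's question in its analytic form.
\end{remark}

\section{A family of Serre surfaces over a curve}\label{sec:Serre}
Let $E$ be an elliptic curve,
and let $\mathcal{F}$ be the non-split extension of $\OOO_E$ by itself.
The Serre surface of $E$ is the complement of the canonical section
in the ruled surface $\mathbb{P}(\mathcal{F})$.
As a variety, it is isomorphic to $E^\natural$.
The threefolds of~\cite[Theorem~1.3]{Zhang2} are the following.

\begin{definition}\label{def:family}
Let $C$ be an affine curve, and let $f:X\to C$ be a smooth projective morphism
such that each fiber $X_s$ is the ruled surface $\mathbb{P}(\mathcal{F})$
over an elliptic curve $E_s$.
A Zariski open subset $Y\subset X$ is called a \emph{family of Serre surfaces}
if $Y\cap X_s$ is the complement of the canonical section for every $s\in C$.
\end{definition}

\begin{lemma}\label{lem:family}
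A family of Serre surfaces $Y\to C$ is a torus bundle,
and its local system $\Lambda$ has the stalks $H^1(E_s,\Z)$.
\end{lemma}

\begin{proof}
We first work locally in the \'etale topology of $C$,
so that we may assume that $f$ has a section.
The relative Albanese map $X\to E$ is then a $\mathbb{P}^1$-bundle
over an elliptic curve $p:E\to C$.
The reduced closed subscheme $X\setminus Y$ maps finitely and bijectively
onto the smooth surface $E$, and hence it is a section.
Therefore $Y\to E$ is a torsor under a line bundle.
This line bundle is trivial on each fiber of $p$,
so it becomes trivial after we shrink $C$.
The class of the torsor lies in
$H^1(E,\OOO_E)=H^0(C,R^1p_*\OOO_E)$,
and it is non-zero at every point of $C$.
By the fact~(a) in~\S\ref{sec:examples}, we obtain $Y\cong E^\natural$.

By the fact~(b), the original family $Y\to C$ thus has
holomorphic local trivializations with fiber $(\Cx)^2$.
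On a fiber, each transition map is an \emph{algebraic} isomorphism $g$
between universal vector extensions of elliptic curves.
Such an extension has a trivial cotangent bundle,
and only constant regular functions by Lemma~\ref{lem:vanish}.
Its regular $1$-forms are therefore exactly the invariant ones,
which are spanned by $dz_1/z_1$ and $dz_2/z_2$.
Hence we have
$$
g^*\frac{dz_i}{z_i}=\sum_j A_{ij}\,\frac{dz_j}{z_j}
$$
with constants $A_{ij}$.
Comparing periods, we see that $(A_{ij})\in\GL_2(\Z)$.
Thus $g$ has the form $z\mapsto(c_1z^{A_1},c_2z^{A_2})$.
The matrix $(A_{ij})$ is locally constant on $C$,
and the $c_i$ are holomorphic.
The last assertion holds because $Y_s\to E_s$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,{\rm (i)}]
The Albanese varieties of the fibers $X_s$ form an elliptic curve $J\to C$,
whose $j$-invariant at $s$ is that of $E_s$.
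By Lemma~\ref{lem:family}, the torus bundles $Y$ and $J^\natural$
have the same local system $\Lambda$.
By Theorem~\ref{thm:A} and Proposition~\ref{prop:abelian},
the threefold $Y$ is Stein if and only if this $j$-invariant is constant.

Suppose that it is not constant, so that $\Lambda^u\ne\Lambda$.
If $\Lambda^u$ had rank one,
then a subgroup of finite index of $\pi_1(C)$
would act trivially on both $\Lambda^u$ and $\Lambda/\Lambda^u$.
It would then act unipotently on $\Lambda$, which is a contradiction.
Hence $\Lambda^u=0$ and $Y^u=C$.
By Theorem~\ref{thm:reduction},
every holomorphic function on $Y$ comes from $C$.
\end{proof}

\end{document}
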